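# The capacity of X-secure private information retrieval, and when the Jia–Sun–Jafar bound is tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $X$-secure $T$-private information retrieval, $K$ messages are stored on $N$ servers so that any $X$ servers learn nothing about them. A user retrieves one message so that any $T$ servers learn nothing about its index. Jia, Sun and Jafar found the capacity in the limit $K\to\infty$. For finite $K$ they proved an upper bound, which they suspected to be tight in general. We decide this question for all parameters. For $T=1$ we attain the bound, so the capacity of $X$-secure PIR is
$$\frac{N-X}{N}\Big(1+\frac1{N-X}+\dots+\frac1{(N-X)^{K-1}}\Big)^{-1}.$$
For $T\ge2$, $X\ge1$, $K\ge2$ and $N>X+T$, we prove a strictly smaller upper bound, valid also for nonlinear schemes.

## 1. The problem and the results

### 1.1 Model

We use the model of [1], with $0\le X<N$ and $1\le T\le N$. The messages $W=(W_1,\dots,W_K)$ are independent. Each consists of $L$ uniform symbols of a finite field, and entropy is measured in these symbols. Server $n$ stores $S_n$. The field, the length $L$ and the randomized storage code are chosen freely.

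To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q^{[k]}_1,\dots,Q^{[k]}_N)$ independently of the messages and the storage. Server $n$ returns $A_n^{[k]}$, a fixed function of $Q_n^{[k]}$ and $S_n$. There are three requirements.

- **Security.** The joint storage of any $X$ servers is independent of $W$.
- **Privacy.** The joint law of the queries to any $T$ servers does not depend on $k$.
- **Correctness.** The queries $Q^{[k]}$ and their $N$ answers determine $W_k$.

Let $D$ be the expected number of downloaded symbols, so $D\ge\sum_nH(A_n^{[k]}\mid Q_n^{[k]})$. The capacity $C(N,K,X,T)$ is the supremum of the rate $L/D$. A scheme is *symmetrically secure* if also $I(W;A^{[k]}_{1:N}\mid Q^{[k]},W_k)=0$ for every $k$.

Throughout, put
$$m=N-X,\qquad \beta=m-T,\qquad s=\beta+1,\qquad \Psi(z)=1+z+\dots+z^{K-1}.$$

### 1.2 Previous results

Sun and Jafar determined the capacity for $X=0$ [3, 4]. Yang, Shin and Lee studied secure storage and gave asymptotic bounds [5]. Jia, Sun and Jafar [1, Theorem 1] proved
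$$C(N,K,X,T)\le C^*:=\frac{m}{N\,\Psi(\min\{T/m,1\})},\tag{1}$$
and wrote: "we suspect that this bound might be tight in general."

For $N>X+T$, their cross subspace alignment scheme has rate $\beta/N$, which is optimal as $K\to\infty$. They noted a small field-dependent gain from skipping all-zero queries. They proved equality in (1) for finite $K$ in two cases: $N\le X+T$, and $(N,X,T)=(3,1,1)$ [1, Theorems 2 and 4].

Later work treats coded storage and faulty servers [6], asymmetric security patterns [7], and small fields [8]. To my knowledge, none of it improves (1) or adds a case of equality in the model above. In 2026, Nomeir and Ulukus [9] list the capacity of $X$-secure PIR as an open problem.

### 1.3 New results

**Theorem 1 (capacity of $X$-secure PIR).** For all $X\ge1$, $N\ge X+2$ and $K\ge1$,
$$C(N,K,X,1)=\frac{m}{N\,\Psi(1/m)}=\frac{N-X-1}{N\big(1-(N-X)^{-K}\big)}.$$
A linear scheme attains this rate with $L=m^K$, over any field with at least $2N-X$ elements, storing $KL$ symbols per server. The scheme is symmetrically secure, so the capacity with symmetric security is the same.

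**Theorem 2 (colluding servers).** Let $X\ge1$, $T\ge2$, $K\ge2$ and $N>X+T$. Put
$$\gamma=\frac{(T-1)\beta}{ms},\qquad \eta=\frac{\gamma^{K-1}}{K\beta}.$$
Then
$$\frac{\beta}{N(1-s^{-K})}\;\le\; C(N,K,X,T)\;\le\;\frac mN\cdot\frac{1+\eta}{\Psi(T/m)+\eta K}\;<\;C^*.$$

**Corollary 3.** Equality holds in (1) if and only if $X=0$, or $T=1$, or $K=1$, or $N\le X+T$.

Here are examples with $K=2$.

| $(N,X,T)$ | Rate $\beta/N$ of [1] | Bound (1) | This paper |
|---|---|---|---|
| $(4,1,1)$ | $1/2$ | $9/16$ | $C=9/16$ |
| $(4,2,1)$ | $1/4$ | $1/3$ | $C=1/3$ |
| $(4,1,2)$ | $1/4$ | $9/20$ | $C\le39/88$ |
| $(5,1,2)$ | $2/5$ | $8/15$ | $9/20\le C\le10/19$ |

We do not determine the exact capacity in the range of Theorem 2.

### 1.4 Ideas and their sources

The scheme uses the block structure of Zhang and Ge [2], which builds on [4]. Their queries form blocks labelled by sets $J$ of messages, and each label occurs $\alpha^{K-|J|}\beta^{|J|-1}$ times, for suitable integers $\alpha,\beta$. A user who wants message $\theta$ secretly groups $\alpha$ blocks labelled $J$ with $\beta$ blocks labelled $J\cup\{\theta\}$. The undesired queries are coded across each group, and random changes of basis hide the grouping.

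We take $\alpha=1$ and fill the blocks using the storage code of [1] and Reed–Solomon queries as in [10]. Related liftings for storage without security appear in [11, 12], and [12] also mixes the blocks of a group in a server-dependent way.

Applied directly to secret-shared data, these liftings would also retrieve the noise that protects the desired message, at a loss of rate. Our new step is a triangular code across each group, equation (3) below. It lets the user decode the desired symbols while that noise remains aligned with the interference.

The converse couples the queries for different messages so that they agree at some servers. This device is standard; see [13]. We combine it with storage security to show that the answers of two servers cannot determine each other given the messages, unless the download is very large. A second inequality charges a price in rate for this remaining uncertainty.

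## 2. The scheme

Let $X\ge1$, $T\ge1$ and $N>X+T$. Then $s\ge2$ and
$$N=s+X+T-1.$$
Put $\lambda=s^{K-1}$. We construct a scheme of rate $\beta/(N(1-s^{-K}))$.

Fix a finite field $\mathbb F$ with distinct elements $a_1,\dots,a_N,b_1,\dots,b_s$. Put
$$\Lambda(x)=\prod_{n=1}^N(x-a_n),\qquad \Pi(x)=\prod_{\ell=1}^s(x-b_\ell).$$

**Lemma 4.** There are a finite extension $\mathbb E$ of $\mathbb F$ and matrices $\Phi_1,\dots,\Phi_T\in\mathbb E^{T\lambda\times T\lambda}$ with the following property. For every $P\in\mathbb F^{\lambda\times T\lambda}$ of rank $\lambda$, the square matrix obtained by stacking $P\Phi_1,\dots,P\Phi_T$ is invertible. For $T=1$ one may take $\mathbb E=\mathbb F$ and $\Phi_1=I$.

*Proof.* Fix $P$. It has a right inverse, so the matrices $P\Phi_u$ can be given arbitrary values. Hence the determinant of the stack is a nonzero polynomial in the entries of the $\Phi_u$. There are finitely many $P$. The product of their polynomials is nonzero, so it takes a nonzero value over a large enough finite extension. The last assertion is immediate. ∎

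The matrices $\Phi_u$ are public.

### 2.1 Storage

Split $W_k$ into column vectors $W_{k,1},\dots,W_{k,s}\in\mathbb E^{T\lambda}$, so that $L=Ts^K$. Let the $Z_{k,\ell}(x)$ be uniform polynomials of degree less than $X$ with coefficients in $\mathbb E^{T\lambda}$, independent of each other and of $W$. Define
$$S_{k,\ell}(x)=\frac{W_{k,\ell}}{x-b_\ell}+Z_{k,\ell}(x).$$
Server $n$ stores $S_{k,\ell}(a_n)$ for all $k,\ell$, a total of $KL$ symbols.

The values of $Z_{k,\ell}$ at any $X$ distinct points are independent and uniform. This proves security.

### 2.2 Blocks and groups

Fix a public list of *blocks*, containing $\beta^{|J|-1}$ blocks with label $J$ for every nonempty $J\subseteq\{1,\dots,K\}$. By the binomial theorem there are $(s^K-1)/\beta$ blocks. The set $\mathcal B_k$ of blocks whose label contains $k$ has size $(1+\beta)^{K-1}=\lambda$.

Let $\theta$ be the desired index. For each nonempty $J$ with $\theta\notin J$, there are $\beta$ times as many blocks labelled $J\cup\{\theta\}$ as blocks labelled $J$. The user partitions the blocks with these two labels, in any fixed way, into *groups*
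$$(B_0,B_1,\dots,B_\beta),$$
where $B_0$ has label $J$ and $B_1,\dots,B_\beta$ have label $J\cup\{\theta\}$.

Every block lies in exactly one group, except the single block labelled $\{\theta\}$. For $k\ne\theta$, the set $\mathcal B_k$ is a union of groups.

### 2.3 Queries and answers

Independently for each pair $(k,\ell)$, the user draws a uniformly random basis of row vectors
$$(r_{k,\ell,B,t}:\ B\in\mathcal B_k,\ 0\le t<T)$$
of $\mathbb F^{T\lambda}$, and sets
$$p_{k,\ell,B}(x)=\sum_{t=0}^{T-1}x^t\,r_{k,\ell,B,t}.$$

For the desired message, define
$$q_{\theta,\ell,B}(x)=p_{\theta,\ell,B}(x).\tag{2}$$
For $k\ne\theta$ and each group $(B_0,\dots,B_\beta)$ contained in $\mathcal B_k$, define
$$q_{k,\ell,B_j}(x)=(x-b_\ell)\sum_{i=j}^{\beta}x^{i-j}\,p_{k,\ell,B_i}(x),\qquad0\le j\le\beta.\tag{3}$$

Server $n$ receives the vectors $q_{k,\ell,B}(a_n)$, listed in a public order of the indices $(k,\ell,B)$. For every block $B$ and every $1\le u\le T$, it returns $Y_{B,u}(a_n)$, where
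$$Y_{B,u}(x)=\sum_{k:\,B\in\mathcal B_k}\ \sum_{\ell=1}^s q_{k,\ell,B}(x)\,\Phi_u\,S_{k,\ell}(x).$$
The download is $D=NT(s^K-1)/\beta$, so
$$\frac LD=\frac{\beta}{N(1-s^{-K})}.\tag{4}$$

### 2.4 Privacy

Fix a set $\mathcal T$ of $T$ servers and a pair $(k,\ell)$. The vectors $p_{k,\ell,B}(a_n)$, for $B\in\mathcal B_k$ and $n\in\mathcal T$, arise from the random basis by applying an invertible Vandermonde matrix for each $B$. They therefore form a uniformly random basis of $\mathbb F^{T\lambda}$.

For $k=\theta$ these are the query vectors. For $k\ne\theta$, equation (3) applies a further fixed transformation at each server and in each group. It is triangular with diagonal entries $a_n-b_\ell\ne0$, so the query vectors again form a uniformly random basis.

Thus, for every $\theta$, the servers in $\mathcal T$ see independent uniformly random bases, one for each $(k,\ell)$. This proves privacy.

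### 2.5 Correctness

Fix the queries and an index $u$, and write $Y_B=Y_{B,u}$. For $B\in\mathcal B_\theta$ put
$$c_{B,\ell}=p_{\theta,\ell,B}(b_\ell)\,\Phi_uW_{\theta,\ell}.$$
Since $\deg p_{\theta,\ell,B}\le T-1$, the contribution of message $\theta$ to $Y_B$ has the form
$$U_B(x)=\sum_{\ell=1}^s\frac{c_{B,\ell}}{x-b_\ell}+\big(\text{a polynomial of degree}\le X+T-2\big).\tag{5}$$
In particular, $\Pi U_B$ is a polynomial of degree at most $N-1$.

**Lemma 5.** The answers determine every $c_{B,\ell}$.

*Proof.* The answers and the $c_{B,\ell}$ are linear functions of $(W,Z)$. It therefore suffices to assume that all answers vanish and deduce that all $c_{B,\ell}$ vanish.

For the block labelled $\{\theta\}$ we have $Y_B=U_B$. The polynomial $\Pi U_B$ has degree at most $N-1$ and has $N$ roots. Hence $U_B=0$, and its residues $c_{B,\ell}$ vanish.

Now take a group $(B_0,\dots,B_\beta)$ in which $B_0$ has label $J$. Define
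$$I_j(x)=\sum_{k\in J}\sum_{\ell=1}^s p_{k,\ell,B_j}(x)\,\Phi_u\big(W_{k,\ell}+(x-b_\ell)Z_{k,\ell}(x)\big).\tag{6}$$
This is a polynomial of degree at most $X+T-1$.

Write $Y_j=Y_{B_j}$ for $0\le j\le\beta$ and $U_j=U_{B_j}$ for $1\le j\le\beta$. Put $U_0=U_{\beta+1}=Y_{\beta+1}=0$. By (3),
$$Y_j=U_j+\sum_{i=j}^\beta x^{i-j}I_i.\tag{7}$$
For $0\le j\le\beta$, let
$$V_j=Y_j-xY_{j+1}=I_j+U_j-xU_{j+1}.$$
By (5) and (6), $\Pi V_j$ is a polynomial of degree at most $N$. It vanishes at $a_1,\dots,a_N$, so $\Pi V_j=t_j\Lambda$ for some scalar $t_j$.

The sum $\sum_jx^jV_j$ telescopes to $Y_0$. Therefore
$$\Lambda(x)\sum_{j=0}^\beta t_jx^j=\Pi(x)Y_0(x).$$
Since $U_0=0$, the function $Y_0$ is a polynomial, and the right side vanishes at every $b_\ell$. As $\Lambda(b_\ell)\ne0$, the polynomial $\sum_jt_jx^j$ has $s=\beta+1$ roots. Its degree is at most $\beta$, so every $t_j$ is zero.

Hence all $V_j$ vanish, and so do all $Y_j$, by downward induction. For $j\ge1$, (5) and (7) show that $c_{B_j,\ell}$ is the residue of $Y_j$ at $b_\ell$. So it is zero. ∎

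Let $P_\ell$ be the matrix with rows $p_{\theta,\ell,B}(b_\ell)$, for $B\in\mathcal B_\theta$. Its entries lie in $\mathbb F$. Its rows are nonzero combinations of disjoint subsets of a basis, so its rank is $\lambda$.

By Lemma 5, the user learns $P_\ell\Phi_uW_{\theta,\ell}$ for every $u$. By Lemma 4, these vectors determine $W_{\theta,\ell}$. Thus decoding succeeds for every choice of the user's randomness.

This proves the lower bound in Theorem 2.

### 2.6 Proof of Theorem 1

Let $T=1$. Then $s=m$, and the rate (4) equals the upper bound (1). Also $L=m^K$ and $\mathbb E=\mathbb F$, and the field needs only $N+s=2N-X$ elements.

It remains to prove symmetric security. Condition on the queries and on $W$. For each $(k,\ell)$, the $p_{k,\ell,B}$ are now constant vectors forming a basis. Hence the scalar polynomials $p_{k,\ell,B}Z_{k,\ell}(x)$, over all $(k,\ell,B)$, are independent and uniform of degree less than $X$.

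In the space of polynomials of degree at most $X$, the multiples of $x-b_1$ and the multiples of $x-b_2$ form distinct hyperplanes, because $X\ge1$. Their sum is the whole space. So the polynomials $I_j$ in (6), over all groups and all $j$, are independent and uniform of degree at most $X$. They are also independent of the $Z_{\theta,\ell}$.

By (7), the answers are functions of the queries, these polynomials, $W_\theta$ and the $Z_{\theta,\ell}$. Their conditional law therefore depends on $W$ only through $W_\theta$. ∎

## 3. The converse

Fix any scheme with $X\ge1$, $T\ge2$, $K\ge2$ and $m>T$. We assume neither linearity nor symmetry among the servers.

### 3.1 Notation and three facts

Assign the servers to positions $0,1,\dots,N-1$ by a uniformly random bijection $\pi$, independent of everything else. In this section, subscripts on $S$ and $A$ refer to positions. Let
$$G=(S_{m+1},\dots,S_{N-1}).$$
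This is the storage of $X-1$ servers, and it is empty if $X=1$. Write
$$H_k(\,\cdot\mid\cdot\,)=H(\,\cdot\mid\cdot\,,G,\pi,Q^{[k]}),$$
where $A_i$ inside $H_k$ means the answer at position $i$ when $W_k$ is requested. Since $\pi$ is uniform, $H_k(A_i)\le D/N$.

**(F1) Symmetry.** These entropies are invariant under permutations of the positions $0,\dots,m$.

Let $E$ consist of some messages together with $A_0$ or $S_0$. By symmetry, and because conditioning reduces entropy, $H_k(A_t\mid A_{1:t-1},E)$ is nonincreasing in $t$. This gives Han's inequality
$$H_k(A_{1:t}\mid E)\ge\frac tm\,H_k(A_{1:m}\mid E),\qquad1\le t\le m.$$

**(F2) Privacy.** If an entropy $H_k(\cdot\mid\cdot)$ involves only messages, storage, and the answers at no more than $T$ positions, then it does not depend on $k$.

Indeed, fixing $\pi$ and the queries does not change the joint law of the messages and storage. The entropy for these fixed values depends on the queries only through those at the positions involved. The law of those queries does not depend on $k$.

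**(F3) Decoding.** For $E\in\{A_0,S_0\}$ and $0\le j<K$,
$$H_{j+1}(A_{1:m}\mid E,W_{1:j})=L+H_{j+1}(A_{1:m}\mid E,W_{1:j+1}).$$

To see this, fix $\pi$ and the queries. The pair $(E,G)$ is a function of the storage of $X$ servers, so it is independent of $W$. Together with $A_{1:m}$ it determines all $N$ answers, and hence $W_{j+1}$. So the conditional mutual information between $A_{1:m}$ and $W_{j+1}$ is $L$.

For $0\le j\le K$, define
$$
\begin{aligned}
h_j&=H_k(A_{1:T}\mid S_0,W_{1:j}),\\
f_j&=H_k(A_{1:T-1}\mid A_0,W_{1:j}),\\
y_j&=H_k(A_T\mid A_{1:T-1},S_0,W_{1:j}).
\end{aligned}
$$
Also define
$$e=H_k(A_1\mid A_0,W).$$
By (F2), none of these depends on $k$. For $e$, this uses $T\ge2$.

We prove two lower bounds on $D$. The first increases with $e$ and the second decreases with $e$.

### 3.2 The first inequality

**Lemma 6.** $\displaystyle \frac{mD}{N}\ge L\,\Psi(T/m)+\gamma^{K-1}e.$

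*Proof.* Put $\rho=T/m$ and $\tau=(T-1)/m>0$. Define $\sigma_K=0$ and $\sigma_j=L+\rho\sigma_{j+1}$ for $0\le j<K$. Then $\sigma_{K-1}=L$ and $\sigma_0=L\Psi(\rho)$.

*Step 1.* This step is the recursion of [1]. For $0\le j<K$, put
$$v_j=H_{j+1}(A_{1:m}\mid S_0,W_{1:j}).$$
Fact (F3) gives $v_j\ge L+h_{j+1}$, and (F1) gives $h_j\ge\rho v_j$. Since $h_K\ge0$, downward induction yields $v_j\ge\sigma_j$.

*Step 2.* Expand $v_j$ by the chain rule. The first $T-1$ answers contribute at most $f_j$, because $A_0$ is a function of $S_0$ and the query. Each of the remaining $m-T+1=s$ answers contributes at most $y_j$, by (F1). Therefore
$$\sigma_j\le f_j+sy_j,\qquad0\le j<K.\tag{8}$$

*Step 3.* Apply (F1), and then (F3) with $E=A_0$. For $0\le j<K$,
$$
\begin{aligned}
f_j/\tau&\ge H_{j+1}(A_{1:m}\mid A_0,W_{1:j})\\
&\ge L+H_{j+1}(A_{1:T}\mid A_0,W_{1:j+1})\\
&\ge L+f_{j+1}+y_{j+1}.
\end{aligned}\tag{9}
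$$
The last line uses the chain rule and conditions the term for $A_T$ additionally on $S_0$.

*Step 4.* For $0\le j<K$, put $\varepsilon_j=f_j/\tau-\sigma_j$. Since $1-\tau=s/m$, we have
$$\Big(1-\frac1s\Big)\tau+\frac1s=\rho,\qquad\Big(1-\frac1s\Big)\tau=\gamma.$$
So (8) gives
$$f_j+y_j\ge\Big(1-\frac1s\Big)f_j+\frac{\sigma_j}{s}=\rho\sigma_j+\gamma\varepsilon_j.$$
For $1\le j<K$, insert this into (9) at index $j-1$:
$$\sigma_{j-1}+\varepsilon_{j-1}\ge L+\rho\sigma_j+\gamma\varepsilon_j=\sigma_{j-1}+\gamma\varepsilon_j.$$
Thus $\varepsilon_{j-1}\ge\gamma\varepsilon_j$. At index $K-1$, inequality (9) gives $\varepsilon_{K-1}\ge f_K\ge e$. Hence $\varepsilon_0\ge\gamma^{K-1}e$.

Finally, $f_0\le(T-1)D/N$, so
$$\frac{mD}{N}\ge\frac{f_0}{\tau}=\sigma_0+\varepsilon_0\ge L\Psi(\rho)+\gamma^{K-1}e.\qquad∎$$

### 3.3 The second inequality

**Lemma 7.** $\displaystyle \frac{mD}{N}\ge KL-K\beta e.$

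*Proof.* Given $\pi$, couple $Q^{[1]},\dots,Q^{[K]}$ as follows. Draw the queries at positions $1,\dots,T$ from their joint law, which by privacy is the same for all $k$. Then, for each $k$, complete them to $Q^{[k]}$ using its conditional law. Make all these draws independently of the messages and storage.

Each $Q^{[k]}$ keeps its original law. For $1\le i\le T$, the answer $A_i^{[k]}$ is the same for all $k$, and we call it $A_i$.

Let $\hat H$ denote entropy conditioned on $G$, $\pi$ and all $K$ query tuples. If an expression involves only messages, storage and answers to $Q^{[k]}$, then its $\hat H$-value equals its $H_k$-value. This is because the query tuples are jointly independent of the messages and storage.

Fix a position $i$ with $T<i\le m$. Given $\pi$ and the queries, the answers $A_i^{[1]},\dots,A_i^{[K]}$ are all functions of $S_i$. By security, $(S_i,G)$ is independent of $W$. Conditioning on $W$ therefore leaves the following entropy unchanged:
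$$
\begin{aligned}
\hat H\big(A_i^{[2]},\dots,A_i^{[K]}\mid A_i^{[1]}\big)
&=\hat H\big(A_i^{[2]},\dots,A_i^{[K]}\mid A_i^{[1]},W\big)\\
&\le\hat H\big(A_1\mid A_i^{[1]},W\big)+\sum_{k=2}^K\hat H\big(A_i^{[k]}\mid A_1,W\big)\\
&=Ke.
\end{aligned}\tag{10}
$$
For the last equality, note that $A_1=A_1^{[k]}$ for every $k$. Each term thus involves two answers to a single query tuple, and it equals $e$ by (F1).

Given $\pi$ and the queries, the variables $S_0$, $G$ and $A^{[k]}_{1:m}$ determine $W_k$. Using security once more,
$$
\begin{aligned}
KL=\hat H(W\mid S_0)
&\le\hat H\big(A^{[1]}_{1:m},\dots,A^{[K]}_{1:m}\mid S_0\big)\\
&\le\sum_{i=1}^m\hat H\big(A_i^{[1]}\big)+\sum_{i=T+1}^m\hat H\big(A_i^{[2]},\dots,A_i^{[K]}\mid A_i^{[1]}\big)\\
&\le\frac{mD}N+\beta Ke.
\end{aligned}
$$
The last line uses (10). ∎

### 3.4 Proofs of Theorem 2 and Corollary 3

Add $\eta$ times the inequality of Lemma 7 to that of Lemma 6. Since $\eta K\beta=\gamma^{K-1}$, the terms in $e$ cancel:
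$$(1+\eta)\frac{mD}{N}\ge L\big(\Psi(T/m)+\eta K\big).$$
This holds for every scheme, and $\eta$ depends only on $(N,K,X,T)$. The upper bound in Theorem 2 follows.

This bound is strictly below $C^*$, because $\eta>0$ and $\Psi(T/m)<K$ when $K\ge2$ and $T<m$. The lower bound was proved in Section 2. This completes the proof of Theorem 2. ∎

For Corollary 3, equality holds in (1) in each of the listed cases:

- For $X=0$, it follows from [3, 4].
- For $N\le X+T$, it is [1, Theorem 2].
- For $K=1$, store one evaluation per server of a polynomial of degree less than $N$. Let its lowest $X$ coefficients be uniform noise and its other $m$ coefficients be the message. Downloading all $N$ evaluations gives rate $m/N$.
- For $T=1$, the cases not already covered follow from Theorem 1.

In every other case, Theorem 2 gives strict inequality. ∎

## References

1. Z. Jia, H. Sun and S. A. Jafar, "Cross subspace alignment and the asymptotic capacity of X-secure T-private information retrieval," *IEEE Trans. Inf. Theory* 65(9), 5783–5798, 2019. arXiv:1808.07457.
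2. Y. Zhang and G. Ge, "A general private information retrieval scheme for MDS coded databases with colluding servers," arXiv:1704.06785, 2017.
3. H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory* 63(7), 4075–4088, 2017.
4. H. Sun and S. A. Jafar, "The capacity of robust private information retrieval with colluding databases," *IEEE Trans. Inf. Theory* 64(4), 2361–2370, 2018.
5. H. Yang, W. Shin and J. Lee, "Private information retrieval for secure distributed storage systems," *IEEE Trans. Inf. Forensics Security*, 2018.
6. Z. Jia and S. A. Jafar, "X-secure T-private information retrieval from MDS coded storage with Byzantine and unresponsive servers," arXiv:1908.10854, 2019.
7. M. Nomeir, S. Vithana and S. Ulukus, "Asymmetric X-secure T-private information retrieval: More databases is not always better," arXiv:2305.05649, 2023.
8. Y. Gao, W. Fang, J. Xu and J. Wen, "New X-secure T-private information retrieval schemes via rational curves and Hermitian curves," arXiv:2601.07676, 2026.
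9. M. Nomeir and S. Ulukus, "Storage-rate trade-off in A-XPIR," arXiv:2601.14202, 2026.
10. R. Freij-Hollanti, O. Gnilke, C. Hollanti and D. Karpuk, "Private information retrieval from coded databases with colluding servers," arXiv:1611.02062, 2016.
11. R. G. L. D'Oliveira and S. El Rouayheb, "Lifting private information retrieval from two to any number of messages," arXiv:1802.06443, 2018.
12. R. Sun and Y. Zhang, "The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers," arXiv:2610.37412, 2026.
13. H. Sun and S. A. Jafar, "Multiround private information retrieval: Capacity and storage overhead," *IEEE Trans. Inf. Theory* 64(8), 5743–5754, 2018.
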